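\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem,hyperref}
\usepackage[a4paper]{geometry}

\newcommand{\Rea}{\mathbb{R}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\PP}{\mathcal P}
\newcommand{\BB}{\mathcal B}
\newcommand{\II}{\mathcal I}
\newcommand{\UU}{\mathcal U}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\BMG}{BMG}
\newcommand{\clAge}[1]{\operatorname{Age}_{cl}(#1)}
\newcommand{\cls}[2]{\langle #2\rangle_{\equiv}^{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Guarded Fra\"iss\'e Banach spaces and open mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
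\subjclass[2020]{46B04, 03E15, 54E52, 54C10}
\keywords{Banach spaces, isometry classes, Banach--Mazur game, nearly open maps}

\begin{abstract}
We give a short, self-contained proof of the theorem of C\'uth--de Rancourt--Doucha \cite{CRD} that a separable Banach space $X$ has a $G_\delta$ isometry class exactly when it is guarded Fra\"iss\'e. The proof covers all five conditions of their theorem, the three codings $\PP$, $\PP_\infty$ and $\BB$, and both forms of the definition. It rests on the map that sends a sequence with dense span in $X$ to its code. One form of the definition says that this map is nearly open, the other holds when it is open onto its range, and the Baire category theorem leads from the first to the second.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

In a Hilbert space, every isometry between finite-dimensional subspaces extends to an isometry of the whole space. Motivated in part by Mazur's rotation problem, Ferenczi, Lopez-Abad, Mbombo and Todorcevic \cite{FLMT} studied an approximate form of this property. The spaces that have it are called Fra\"iss\'e. They include the Gurari\u{\i} space and $L_p$ for $p\neq 4,6,8,\ldots$

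Homogeneous spaces also stand out in descriptive set theory. C\'uth, Dole\v{z}al, Doucha and Kurka \cite{CDDK,CDDK23} coded separable Banach spaces by pseudonorms, and found that the Gurari\u{\i} space and all $L_p$, $1\leq p<\infty$, have $G_\delta$ isometry classes. C\'uth, de Rancourt and Doucha \cite[Theorem 3.4]{CRD} then showed that the isometry class of a space is $G_\delta$ if and only if the space has a weaker homogeneity property, which they named \emph{guarded Fra\"iss\'e}. Many spaces $L_p(L_q)$ have it \cite{CRD}, as do some Orlicz sequence spaces \cite{RF}.

This note gives a simpler proof of that characterization. For a separable Banach space $X$, we consider the map $\pi$ that assigns to each sequence with dense span in $X$ the pseudonorm it induces. Its range is the isometry class of $X$. The proof consists of
\begin{enumerate}
\item a topological lemma, by which $\pi$ is open onto a $G_\delta$ set as soon as it is nearly open (see Proposition \ref{prop:open});
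\item one strategy in the Banach--Mazur game, which either player can use (see Proposition \ref{prop:game});
\item a translation between the guarded Fra\"iss\'e property and the openness properties of $\pi$ (see Section \ref{sec:translation}).
\end{enumerate}

No result of \cite{CRD} is assumed, and the argument needs no back-and-forth construction, amalgamation property or Vaught transform. We do not reprove the other theorems of \cite{CRD}, such as the Fra\"iss\'e correspondence. Section \ref{sec:results} states the theorem and compares the proof with earlier work.

\section{Notation and Preliminaries}

Banach spaces are real, an \emph{operator} is a linear map, and composition is written as juxtaposition. Our basic notation is that of \cite{CRD}. Thus $\Iso(X)$ is the group of surjective linear isometries of $X$, and $\Emb_\delta(E,Y)$ is the set of operators $T\colon E\to Y$ with $e^{-\delta}\|a\|\leq\|Ta\|\leq e^{\delta}\|a\|$ for all $a\in E$. We put $\Emb_{<\delta}(E,Y):=\bigcup_{0\leq\delta'<\delta}\Emb_{\delta'}(E,Y)$; this set is open for the operator norm. The class $\clAge{X}$ consists of the finite-dimensional spaces $G$ with $\Emb_\eta(G,X)\neq\varnothing$ for every $\eta>0$. We identify $\Rea^n$ with the span of the first $n$ unit vectors $e_1,\ldots,e_n$ of $c_{00}$.

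\subsection{Coding of separable Banach spaces}
Let $\PP$ be the set of pseudonorms on $c_{00}$, with the topology of pointwise convergence on vectors with rational coordinates. For $\mu\in\PP$, let $X_\mu$ be the completion of $(c_{00},\mu)/\ker\mu$. The subspace $\PP_\infty$ consists of those $\mu$ with $\dim X_\mu=\infty$, and the subspace $\BB\subseteq\PP_\infty$ consists of the norms. These three spaces are Polish \cite{CDDK}. If $\II$ is one of them, $\cls{\II}{X}$ is the set of $\mu\in\II$ such that $X_\mu$ is linearly isometric to $X$.

Any operator $u$ from $c_{00}$ into a Banach space $Y$ has a \emph{code} $\pi(u)\in\PP$, given by
\[\pi(u)(v):=\|uv\|,\qquad v\in c_{00}.\]
If $u$ has dense range, then $X_{\pi(u)}$ is isometric to $Y$. The estimate $|\mu(v)-\mu(w)|\leq\sum_i|v_i-w_i|\,\mu(e_i)$ shows that $(\mu,v)\mapsto\mu(v)$ is continuous on $\PP\times\Rea^n$ for every $n$.

We use two kinds of subsets of $\PP$. For a finite-dimensional normed space $G$, an operator $r\colon G\to c_{00}$, $\mu\in\PP$, $n\in\Nat$ and $\delta>0$, put
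\begin{align*}
W(r,\delta)&:=\{\nu\in\PP\colon e^{-\delta}<\nu(ra)<e^{\delta}\text{ for every unit vector }a\in G\},\\
N(\mu,n,\delta)&:=\{\nu\in\PP\colon e^{-\delta}\mu\leq\nu\leq e^{\delta}\mu\text{ on }\Rea^n\}.
\end{align*}

\begin{lemma}\label{lem:P}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:W} The set $W(r,\delta)$ is open. For an operator $u\colon c_{00}\to Y$, we have $\pi(u)\in W(r,\delta)$ if and only if $ur\in\Emb_{<\delta}(G,Y)$.
\item\label{it:N} Every neighborhood of $\mu$ contains $N(\mu,n,\delta)$ for all large $n$ and small $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \ref{it:W} follows from the continuity noted above and the compactness of the unit sphere of $G$. For \ref{it:N}, a basic neighborhood of $\mu$ involves only finitely many vectors, and $|\nu(v)-\mu(v)|\leq(e^\delta-1)\mu(v)$ whenever $v\in\Rea^n$ and $\nu\in N(\mu,n,\delta)$.
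\end{proof}

\subsection{Sequences with dense span}
From now on $X$ is a fixed separable Banach space. Let $Z$ be the closure of $\cls{\PP}{X}$ in $\PP$. Let $D$ be the set of operators $x\colon c_{00}\to X$ with dense range, with the metric
\[d(x,y):=\sum_{i\geq1}2^{-i}\min\{1,\|xe_i-ye_i\|\}.\]
Identifying $x$ with the sequence $(xe_i)_i$ makes $D$ a subspace of $X^\Nat$.

\begin{lemma}\label{lem:D}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:polish} The space $D$ is Polish, $\pi\colon D\to Z$ is continuous, and $\pi(D)=\cls{\PP}{X}$. The group $\Iso(X)$ acts on $D$ by composition, this action preserves $d$, and its orbits are the fibers of $\pi$.
\item\label{it:extend} Every operator $\Rea^n\to X$ extends to an element of $D$. If $x\in D$ and $\dim F<\infty$, then every operator $F\to X$ is a norm limit of operators $xs$ with $s\colon F\to c_{00}$.
\item\label{it:inj} If $\dim X=\infty$, the codes of the injective elements of $D$ are dense in $Z$.
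\item\label{it:inZ} If $G\in\clAge{X}$, then $\pi(u)\in Z$ for every operator $u\colon c_{00}\to G$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:polish} The condition that the range of $x$ meets a given open ball is open, so $D$ is $G_\delta$ in $X^\Nat$. If $x,y\in D$ and $\pi(x)=\pi(y)$, then $xv\mapsto yv$ extends to an element of $\Iso(X)$. The other assertions are immediate.

\ref{it:extend} For the first assertion, send $e_{n+1},e_{n+2},\ldots$ to a dense sequence. For the second, approximate the images of a basis of $F$ by vectors in the range of $x$.

\ref{it:inj} For each $n$, the elements of $D$ that are injective on $\Rea^n$ form a dense open set. By the Baire category theorem the injective elements are dense in $D$, so their codes are dense in $Z$.

\ref{it:inZ} Take $j_n\in\Emb_{1/n}(G,X)$ and $y_n\in D$ equal to $j_nu$ on $\Rea^n$. Then $\pi(y_n)\in N(\pi(u),n,1/n)$, so $\pi(y_n)\to\pi(u)$.
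\end{proof}

\section{Definitions and presentation of the result}\label{sec:results}

For countable discrete structures, Pouzet and Roux \cite{PR} related comeager isomorphism classes to a weak form of homogeneity. Kruckman \cite{Kruckman} and Krawczyk--Kubi\'s \cite{KK} later described the same property by a game. We recall the Banach space versions of the property and of the game.

\begin{definition}[{\cite[Definition 3.2]{CRD}}]
The space $X$ is \emph{guarded Fra\"iss\'e} if it satisfies the two conditions below, whose equivalence is part of Theorem \ref{thm:main}. In both, $E$ ranges over the finite-dimensional subspaces of $X$.
\begin{enumerate}[label=(gF-\arabic*)]
\item\label{gF1} For all $E$ and $\varepsilon>0$ there are a finite-dimensional $F$ with $E\subseteq F\subseteq X$ and $\delta>0$ with this property: whenever $\iota,\iota'\in\Emb_\delta(F,X)$, some $T\in\Iso(X)$ satisfies $\|(\iota'-T\iota)|_E\|<\varepsilon$.
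\item\label{gF2} For all $E$ and $\varepsilon>0$ there are $F\in\clAge{X}$, $\phi\in\Emb_\varepsilon(E,F)$ and $\delta>0$ with this property: whenever $G\in\clAge{X}$, $\psi\in\Emb_\delta(F,G)$ and $\eta>0$, some $\iota\in\Emb_\eta(G,X)$ satisfies $\|\Id_E-\iota\psi\phi\|<\varepsilon$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:half}
To verify the property in \ref{gF1}, it suffices to find for each $\iota\in\Emb_\delta(F,X)$ some $T_\iota\in\Iso(X)$ with $\|(\iota-T_\iota)|_E\|<\varepsilon/2$. One then takes $T=T_{\iota'}T_\iota^{-1}$.
\end{remark}

\begin{definition}[{\cite[Definitions 5.1 and 5.3]{CRD}}]
In the game $\BMG(X)$, Player I makes the odd moves and Player II the even ones. Move $n$ consists of a space $E_n\in\clAge{X}$, a number $\varepsilon_n>0$ and, if $n\geq2$, an operator $f_{n-1}\in\Emb_{\varepsilon_{n-1}}(E_{n-1},E_n)$. The numbers $\varepsilon_n$ must strictly decrease.

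Suppose that $\sum_n\varepsilon_n<\infty$. For $a\in E_n$, let $f_{n,\infty}a$ be the class of the sequence $(0,\ldots,0,a,f_na,f_{n+1}f_na,\ldots)$ in the $\ell_\infty$-sum of the spaces $E_k$ modulo their $c_0$-sum. The \emph{limit} $E_\infty$ of the play is the closure of $\bigcup_nf_{n,\infty}(E_n)$. Player II wins if and only if $\sum_n\varepsilon_n<\infty$ and $E_\infty$ is isometric to $X$.
\end{definition}

The norm of a class in this quotient is the upper limit of the norms of its terms. Hence
\begin{equation}\label{eq:limit}
f_{n,\infty}=f_{n+1,\infty}f_n\qquad\text{and}\qquad f_{n,\infty}\in\Emb_{\sum_{k\geq n}\varepsilon_k}(E_n,E_\infty).
\end{equation}

\begin{theorem}[C\'uth--de Rancourt--Doucha, {\cite[Theorem 3.4]{CRD}}]\label{thm:main}
Let $X$ be a separable Banach space. Then \ref{gF1} and \ref{gF2} are equivalent. Moreover, let $\II=\PP$ or, if $X$ is infinite-dimensional, let $\II$ be any of $\PP$, $\PP_\infty$, $\BB$. Then the following are equivalent:
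\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\cls{\II}{X}$ is a $G_\delta$ subset of $\II$;
\item $\cls{\II}{X}$ is a comeager subset of its closure in $\II$;
\item $\BMG(X)$ admits a winning strategy for Player II;
\item $\BMG(X)$ admits no winning strategy for Player I;
\item $X$ is guarded Fra\"iss\'e.
\end{enumerate}
\end{theorem}

Let us compare the two proofs. In \cite{CRD}, the implications (2)~$\Rightarrow$~(3) and (4)~$\Rightarrow$~(5) use two different strategies (Propositions 5.6 and 5.7 there). The passage from \ref{gF2} to \ref{gF1} is an approximate back-and-forth construction (Proposition 6.5). The implication (5)~$\Rightarrow$~(1) goes through the guarded amalgamation property, perturbation lemmas for pairs and triples, a three-part generic construction and a uniqueness theorem (Sections 6--8), and this work also yields the Fra\"iss\'e correspondence. The authors outline a second route, in which (5)~$\Rightarrow$~(3) and (3)~$\Rightarrow$~(2) are proved by further game arguments and (2)~$\Rightarrow$~(1) by Vaught transforms. Of all these steps we keep only Player II's strategy. Given to Player I, the same strategy shows that (4) makes $\pi(D)$ nonmeager in $Z$. The rest is the chain
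\begin{align*}
\pi(D)\text{ is nonmeager}&\ \Rightarrow\ \pi\text{ is nearly open somewhere}\ \Rightarrow\ \text{\ref{gF2}}\\
&\ \Rightarrow\ \pi\text{ is nearly open everywhere}\\
&\ \Rightarrow\ \pi\text{ is open onto a $G_\delta$ set}\ \Rightarrow\ \text{\ref{gF1}}.
\end{align*}

The topological ideas are classical. Passing from nonmeager to nearly open to open is the scheme of Banach's open mapping theorem and of the Effros theorem \cite{Effros,vanMill}; see \cite{Weston} for bijections, \cite{Lupini} for groupoids and \cite{BYM} for topometric spaces. That a metrizable open continuous image of a Polish space is Polish is Sierpi\'nski's theorem \cite[8.19]{Kechris}. Dense sequences replace a group action in the Vaught transforms of Ben Yaacov--Doucha--Nies--Tsankov \cite{BDNT}. The closest general result is due to Hallb\"ack--Malicki--Tsankov \cite[Theorem 1.1]{HMT}: for the topology given by a fragment of infinitary continuous logic, an isomorphism class is $G_\delta$ if and only if it is nonmeager in its closure, if and only if the model is atomic. Goldbring \cite{Goldbring} relates a form of atomicity to games. What this note adds is the reading of \ref{gF1} and \ref{gF2} as properties of $\pi$, which lets the classical scheme do the work.

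\section{Preliminaries concerning nearly open maps}

This section uses only Lemma \ref{lem:D}\ref{it:polish} and the density of $\pi(D)$ in the Polish space $Z$. For $U\subseteq D$, let $U^*$ be the interior in $Z$ of $\overline{\pi(U)}$. We say that $\pi$ is \emph{nearly open at} $x\in D$ if $\pi(x)\in U^*$ for every neighborhood $U$ of $x$. Fix a countable base $\UU$ of $D$ with $D\in\UU$.

\begin{lemma}\label{lem:somewhere}
If $\pi(D)$ is nonmeager in $Z$, then $\pi$ is nearly open at some point.
\end{lemma}

\begin{proof}
The sets $\overline{\pi(U)}\setminus U^*$, $U\in\UU$, are nowhere dense. Take any $x\in D$ such that $\pi(x)$ lies in none of them.
\end{proof}

The next lemma is a variant of the usual proof that analytic sets have the Baire property. We state it so that it also gives the case of Sierpi\'nski's theorem that we need. Describing a $G_\delta$ set by countably many implications between open sets, as the proof does, is a standard device; see for instance \cite{Chen}.

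\begin{lemma}\label{lem:sieve}
For each $U\in\UU$, let $U'$ be an open subset of $Z$ with $\pi(U)\subseteq U'\subseteq\overline{\pi(U)}$. Then
\[M:=\bigcup_{U\in\UU}\big(U'\setminus\pi(U)\big)\]
is a meager $F_\sigma$ subset of $Z$.
\end{lemma}

\begin{proof}
In this proof, diameters refer to a complete compatible metric on $D$. For $U\in\UU$ and $n\geq1$, put
\[O_{U,n}:=\bigcup\{V'\colon V\in\UU,\ \overline V\subseteq U,\ \operatorname{diam}V<1/n\}.\]
This open set contains $\pi(U)$, which is dense in $U'$. So $U'\setminus O_{U,n}$ is a nowhere dense $F_\sigma$ set contained in $M$. It remains to see that these countably many sets cover $M$.

Let $\mu\in Z$ lie in none of them, and suppose that $\mu\in U'$. Starting from $U_0=U$, we can choose $U_n\in\UU$ with $\overline{U_n}\subseteq U_{n-1}$, $\operatorname{diam}U_n<1/n$ and $\mu\in U_n'\subseteq\overline{\pi(U_n)}$. The sets $U_n$ are nonempty, so they shrink to a point $x\in U$. By continuity, $\mu=\pi(x)\in\pi(U)$. Hence $\mu\notin M$.
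\end{proof}

\begin{proposition}\label{prop:open}
If $\pi$ is nearly open at every point, then $\pi\colon D\to\pi(D)$ is open and $\pi(D)$ is $G_\delta$ in $Z$.
\end{proposition}

\begin{proof}
By hypothesis, Lemma \ref{lem:sieve} applies with $U'=U^*$; let $M$ be the resulting meager set. Fix $x\in D$ and $\varepsilon>0$, and let $U\in\UU$ be a neighborhood of $x$ of $d$-diameter less than $\varepsilon$. Consider any $y\in D$ with $\pi(y)\in U^*$, and let $V\in\UU$ be a neighborhood of $y$ of $d$-diameter less than $\varepsilon$. The open set $U^*\cap V^*$ contains $\pi(y)$, so by the Baire category theorem it contains a point outside $M$. That point belongs to $\pi(U)\cap\pi(V)$. Since the fibers of $\pi$ are orbits, some $T\in\Iso(X)$ moves a point of $V$ into $U$. Then $d(Ty,x)<2\varepsilon$ and $\pi(Ty)=\pi(y)$. So the image of the $2\varepsilon$-ball around $x$ contains $U^*\cap\pi(D)$, which is a neighborhood of $\pi(x)$ in $\pi(D)$. This proves openness.

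We may therefore choose, for each $U\in\UU$, a new open set $U'\subseteq Z$ with $U'\cap\pi(D)=\pi(U)$, taking $D'=Z$. As $\pi(D)$ is dense, $U'\subseteq\overline{\pi(U)}$, and Lemma \ref{lem:sieve} applies again. This time $M=Z\setminus\pi(D)$, so $\pi(D)$ is $G_\delta$.
\end{proof}

\section{The Banach--Mazur game}

The strategies in this section are adapted from \cite[Propositions 5.5 and 5.6]{CRD}. As in the topological Banach--Mazur game \cite[8.33]{Kechris}, the first one does not depend on who moves first.

\begin{proposition}\label{prop:game}
Suppose that $\dim X=\infty$ and that $C\subseteq Z$ is comeager. Then each player has a strategy in $\BMG(X)$ ensuring that $\sum_n\varepsilon_n<\infty$ and that $E_\infty$ is isometric to $X_\mu$ for some $\mu\in C$.
\end{proposition}

\begin{proof}
Fix dense open sets $O_k\subseteq Z$ with $\bigcap_{k\geq1}O_k\subseteq C$. On her $k$-th turn, our player will choose an injective $y_k\in D$, an integer $n_k>n_{k-1}$ and $\delta_k>0$ such that
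\begin{equation}\label{eq:trap}
Z\cap N(\pi(y_k),n_k,4\delta_k)\subseteq O_k.
\end{equation}
She will play the space $A_k:=y_k(\Rea^{n_k})$ and the number $\delta_k$. Put $n_0=0$, $y_0=0$ and $A_0=\{0\}$.

Suppose that her opponent has just played a space $G$, an operator $g\colon A_{k-1}\to G$ and a number $\eta$. (For $k=1$, take $g=0$. If she opens the game, also take $G=\{0\}$ and $\eta=1$, and discard the operator $f$ below.) The restriction of $gy_{k-1}$ to $\Rea^{n_{k-1}}$ is injective, so it extends to a linear bijection $u\colon\Rea^m\to G$, where $m=\dim G$. Let $r$ be its inverse, and extend $u$ linearly to $c_{00}$. Then $\pi(u)\in Z\cap W(r,\eta)$ by Lemma \ref{lem:D}\ref{it:inZ}, so $O_k\cap W(r,\eta)$ is a nonempty open subset of $Z$. By Lemma \ref{lem:D}\ref{it:inj}, it contains $\pi(y_k)$ for some injective $y_k\in D$. By Lemma \ref{lem:P}\ref{it:N}, there are $n_k>m$ and $0<\delta_k\leq\eta/2$ satisfying \eqref{eq:trap}. She completes her move with $f:=y_kr$, which lies in $\Emb_\eta(G,A_k)$ by Lemma \ref{lem:P}\ref{it:W}. Note that
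\begin{equation}\label{eq:commute}
fgy_{k-1}=y_k\quad\text{on }\Rea^{n_{k-1}}.
\end{equation}

The numbers played from her $k$-th turn onward have sum at most $2\sum_{j\geq k}\delta_j\leq4\delta_k$. By \eqref{eq:limit}, the canonical operator $h_k\colon A_k\to E_\infty$ thus belongs to $\Emb_{4\delta_k}(A_k,E_\infty)$. By \eqref{eq:limit} and \eqref{eq:commute}, the operators $h_ky_k|_{\Rea^{n_k}}$ extend one another. Their union is an operator $w\colon c_{00}\to E_\infty$ with dense range, so $E_\infty$ is isometric to $X_\mu$ for $\mu:=\pi(w)$. For every $k$ we have $\mu\in N(\pi(y_k),n_k,4\delta_k)$. It follows first that $\mu=\lim_k\pi(y_k)\in Z$, and then, by \eqref{eq:trap}, that $\mu\in C$.
\end{proof}

\begin{proposition}\label{prop:finite}
If $\dim X<\infty$, then Player II has a winning strategy in $\BMG(X)$, and $X$ satisfies \ref{gF1}.
\end{proposition}

\begin{proof}
Player II always plays $X$, any admissible operator, and half of the last number. Then $\sum_n\varepsilon_n<\infty$. The spaces $f_{2n,\infty}(X)$ increase and have the same finite dimension, so each equals $E_\infty$. By \eqref{eq:limit}, a cluster point of $(f_{2n,\infty})_n$ is an isometry of $X$ onto $E_\infty$.

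The compact sets $\Emb_\delta(X,X)$ decrease to $\Iso(X)$ as $\delta\to0$. For small $\delta$ they therefore lie in the open $\varepsilon/2$-neighborhood of $\Iso(X)$. By Remark \ref{rem:half}, \ref{gF1} holds with $F=X$.
\end{proof}

\section{Guarded ultrahomogeneity and openness}\label{sec:translation}

In this section $X$ may have any dimension. The first two propositions show that \ref{gF2} expresses near openness of $\pi$. Since \ref{gF2} mentions no point of $D$, it carries near openness from one point to all the others.

\begin{proposition}\label{prop:toGF2}
If $\pi$ is nearly open at some $x\in D$, then $X$ satisfies \ref{gF2}.
\end{proposition}

\begin{proof}
Fix $E$ and $\varepsilon$. By Lemma \ref{lem:D}\ref{it:extend}, there is an operator $s\colon E\to c_{00}$ such that $\phi:=xs$ belongs to $\Emb_\varepsilon(E,X)$ and $\|\Id_E-\phi\|<\varepsilon$. Then
\[U:=\{y\in D\colon\|\Id_E-ys\|<\varepsilon\}\]
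is an open neighborhood of $x$. By near openness and Lemma \ref{lem:P}\ref{it:N}, there are $n$ and $\delta>0$ with $s(E)\subseteq\Rea^n$ and $Z\cap N(\pi(x),n,\delta)\subseteq\overline{\pi(U)}$. We claim that $F:=x(\Rea^n)$, $\phi$ and $\delta$ are as required.

Let $G\in\clAge{X}$, $\psi\in\Emb_\delta(F,G)$ and $\eta>0$. Extend $\psi x|_{\Rea^n}$ to a surjective operator $u\colon c_{00}\to G$. Then $\pi(u)\in N(\pi(x),n,\delta)$, and $\pi(u)\in Z$ by Lemma \ref{lem:D}\ref{it:inZ}. Hence $\pi(u)\in\overline{\pi(U)}$. Since $us=\psi\phi$ is injective, $u$ has a linear right inverse $r$ with $r\psi\phi=s$: this formula defines $r$ on $\psi\phi(E)$, and we lift a complement arbitrarily. The open set $W(r,\eta)$ contains $\pi(u)$, so it contains $\pi(y)$ for some $y\in U$. Then $\iota:=yr\in\Emb_\eta(G,X)$, and
\[\|\Id_E-\iota\psi\phi\|=\|\Id_E-ys\|<\varepsilon.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:fromGF2}
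If $X$ satisfies \ref{gF2}, then $\pi$ is nearly open at every $x\in D$.
\end{proposition}

\begin{proof}
Write $a_i:=xe_i$. It suffices to treat neighborhoods of the form
\[U=\{z\in D\colon\|ze_i-a_i\|<4\varepsilon\text{ for }i\leq m\}.\]
Apply \ref{gF2} to $E=x(\Rea^m)$ and the number $\varepsilon/(1+\max_{i\leq m}\|a_i\|)$. We get $F$, $\phi$ and $\delta$ such that, for all $G\in\clAge{X}$, $\psi\in\Emb_\delta(F,G)$ and $\eta>0$,
\begin{equation}\label{eq:guard}
\text{some }\iota\in\Emb_\eta(G,X)\text{ satisfies }\|a_i-\iota\psi\phi a_i\|<\varepsilon\text{ for }i\leq m.
\end{equation}
Taking $G=F$ and $\psi=\Id_F$ gives $j\in\Emb_{\delta/2}(F,X)$ with $\|a_i-j\phi a_i\|<\varepsilon$ for $i\leq m$. Choose an operator $s\colon F\to c_{00}$ with $xs$ so close to $j$ that $xs\in\Emb_{<\delta}(F,X)$ and $\|a_i-xs\phi a_i\|<\varepsilon$ for $i\leq m$. This says that $\pi(x)$ belongs to the open set
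\[O:=\{\mu\in Z\cap W(s,\delta)\colon\mu(e_i-s\phi a_i)<\varepsilon\text{ for }i\leq m\}.\]

We show that $O\subseteq\overline{\pi(U)}$. As $\pi(D)$ is dense in $Z$, it is enough to consider points $\pi(y)\in O$ with $y\in D$. Take any $n\geq m$ with $s(F)\subseteq\Rea^n$. Let $\iota$ be given by \eqref{eq:guard} for $G=y(\Rea^n)$, $\psi=ys$ and $\eta=1/n$, and let $z_n\in D$ agree with $\iota y$ on $\Rea^n$. For $i\leq m$,
\[\|z_ne_i-a_i\|\leq\|\iota\|\,\|y(e_i-s\phi a_i)\|+\|\iota\psi\phi a_i-a_i\|<3\varepsilon+\varepsilon,\]
so $z_n\in U$. Moreover $\pi(z_n)\in N(\pi(y),n,1/n)$, so $\pi(z_n)\to\pi(y)$. Hence $\pi(y)\in\overline{\pi(U)}$.
\end{proof}

\begin{proposition}\label{prop:GF1}
If $\pi\colon D\to\pi(D)$ is open, then $X$ satisfies \ref{gF1}. Moreover, \ref{gF1} implies \ref{gF2}.
\end{proposition}

\begin{proof}
Fix $E$ and $\varepsilon$. Choose $x\in D$ whose range contains $E$, and an operator $s\colon E\to c_{00}$ with $xs=\Id_E$. The set $U:=\{z\in D\colon\|\Id_E-zs\|<\varepsilon/2\}$ is an open neighborhood of $x$. By openness, there are $n$ and $\delta>0$ with $s(E)\subseteq\Rea^n$ and $\pi(D)\cap N(\pi(x),n,\delta)\subseteq\pi(U)$. Put $F:=x(\Rea^n)\supseteq E$. Given $\iota\in\Emb_\delta(F,X)$, let $y\in D$ agree with $\iota x$ on $\Rea^n$. Then $\pi(y)\in\pi(U)$, so $y=Tz$ for some $T\in\Iso(X)$ and $z\in U$. Since $\iota|_E=ys=Tzs$, we get $\|(\iota-T)|_E\|<\varepsilon/2$. By Remark \ref{rem:half}, \ref{gF1} holds.

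Now let $F$ and $2\delta$ witness \ref{gF1} for $E$ and $\varepsilon$, and let $\phi\colon E\to F$ be the inclusion. Given $G\in\clAge{X}$, $\psi\in\Emb_\delta(F,G)$ and $\eta>0$, pick $j\in\Emb_{\min\{\delta,\eta\}}(G,X)$. Both $j\psi$ and the inclusion of $F$ belong to $\Emb_{2\delta}(F,X)$, so some $T\in\Iso(X)$ satisfies $\|\Id_E-Tj\psi\phi\|<\varepsilon$. Thus \ref{gF2} holds with $\iota=Tj$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:fromGF2} and \ref{prop:open}, condition \ref{gF2} implies that $\pi\colon D\to\pi(D)$ is open. By Proposition \ref{prop:GF1}, this openness, \ref{gF1} and \ref{gF2} are therefore equivalent. For the remaining assertions we add one condition to the list:
\begin{enumerate}
\item[(6)] $\cls{\PP}{X}$ is nonmeager in $Z$.
\end{enumerate}

(6)~$\Rightarrow$~(5). Combine Lemma \ref{lem:somewhere} and Proposition \ref{prop:toGF2}.

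(5)~$\Rightarrow$~(1). By Propositions \ref{prop:fromGF2} and \ref{prop:open}, $\cls{\PP}{X}=\pi(D)$ is $G_\delta$ in the closed set $Z$, hence in $\PP$. Now intersect with $\II$.

(1)~$\Rightarrow$~(2). A $G_\delta$ set is a dense $G_\delta$ subset of its closure.

(2)~$\Rightarrow$~(6). The set $\cls{\II}{X}$ is dense in $Z$, by definition if $\II=\PP$ and by Lemma \ref{lem:D}\ref{it:inj} otherwise. Its closure in $\II$ is thus $Z\cap\II$, a nonempty Polish space that is dense in $Z$. If $\cls{\PP}{X}$ were meager in $Z$, its trace $\cls{\II}{X}$ would be meager in this dense subspace. Together with (2), this contradicts the Baire category theorem.

So (1), (2), (5) and (6) are equivalent. Also (3) implies (4), since the players cannot both have winning strategies. If $\dim X<\infty$, then (3) and (5) hold by Proposition \ref{prop:finite}, and hence all the conditions hold. Assume now that $\dim X=\infty$.

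(5)~$\Rightarrow$~(3). We have seen that $\cls{\PP}{X}$ is then a dense $G_\delta$ subset of $Z$. Proposition \ref{prop:game} with $C=\cls{\PP}{X}$ gives Player II a winning strategy.

(4)~$\Rightarrow$~(6). If (6) fails, Proposition \ref{prop:game} with $C=Z\setminus\cls{\PP}{X}$ gives Player I a winning strategy.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDNT} I. Ben Yaacov, M. Doucha, A. Nies and T. Tsankov, \emph{Metric Scott analysis}, Adv. Math. 318 (2017), 46--87.

\bibitem{BYM} I. Ben Yaacov and J. Melleray, \emph{A topometric Effros theorem}, arXiv:2209.02245.

\bibitem{Chen} R. Chen, \emph{Notes on quasi-Polish spaces}, arXiv:1809.07440.

\bibitem{CDDK} M. C\'uth, M. Dole\v{z}al, M. Doucha and O. Kurka, \emph{Polish spaces of Banach spaces}, Forum Math. Sigma 10 (2022), e26.

\bibitem{CDDK23} M. C\'uth, M. Dole\v{z}al, M. Doucha and O. Kurka, \emph{Polish spaces of Banach spaces. Complexity of isometry and isomorphism classes}, arXiv:2204.06834.

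\bibitem{CRD} M. C\'uth, N. de Rancourt and M. Doucha, \emph{Guarded Fra\"iss\'e Banach spaces}, arXiv:2408.12755.

\bibitem{Effros} E. G. Effros, \emph{Transformation groups and $C^*$-algebras}, Ann. of Math. (2) 81 (1965), 38--55.

\bibitem{FLMT} V. Ferenczi, J. Lopez-Abad, B. Mbombo and S. Todorcevic, \emph{Amalgamation and Ramsey properties of $L_p$ spaces}, Adv. Math. 369 (2020), 107190.

\bibitem{Goldbring} I. Goldbring, \emph{Enforceable operator algebras}, arXiv:1706.09048.

\bibitem{HMT} A. Hallb\"ack, M. Malicki and T. Tsankov, \emph{Continuous logic and Borel equivalence relations}, arXiv:2109.08559.

\bibitem{Kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{KK} A. Krawczyk and W. Kubi\'s, \emph{Games with finitely generated structures}, arXiv:1701.05756.

\bibitem{Kruckman} A. Kruckman, \emph{Infinitary limits of finite structures}, Ph.D. thesis, University of California, Berkeley, 2016.

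\bibitem{Lupini} M. Lupini, \emph{Polish groupoids and functorial complexity}, arXiv:1407.6671.

\bibitem{vanMill} J. van Mill, \emph{A note on the Effros theorem}, Amer. Math. Monthly 111 (2004), 801--806.

\bibitem{PR} M. Pouzet and B. Roux, \emph{Ubiquity in category for metric spaces and transition systems}, European J. Combin. 17 (1996), 291--307.

\bibitem{RF} N. de Rancourt and M. Fakhoury, \emph{Isometric rigidity and Fra\"iss\'e properties of Orlicz sequence spaces}, arXiv:2604.02080.

\bibitem{Weston} J. D. Weston, \emph{On the comparison of topologies}, J. London Math. Soc. 32 (1957), 342--354.

\end{thebibliography}

\end{document}
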